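\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Con}{\mathrm{Con}\,}
\newcommand{\con}{\mathrm{con}}
\newcommand{\V}{\mathcal V}
\newcommand{\tr}{\triangleright}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Equational theories of finite algebras]{Equational theories of finite algebras\\ {\small with two answers to the question of Birkhoff and Maltsev}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkhoff and Maltsev asked which lattices are lattices of equational theories. We study their question for finite lattices and locally finite varieties.

The main result determines the finite lattices that embed, preserving the top, into the lattice of equational theories of a locally finite variety. They are the \emph{admissible} lattices, defined by two conditions on meet-irreducible elements that can be tested in polynomial time. A variety generated by a finite unary algebra always suffices. This describes all the universal laws of the lattices of equational theories of locally finite varieties. Some of these laws fail in other varieties.

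We then turn from embeddings to isomorphisms. We prove that a finite lattice $L$ is the congruence lattice of a finite algebra if and only if $L$, with a new top added, is the lattice of equational theories of a finite algebra. By a recent theorem on congruence lattices, it follows that the problem of Birkhoff and Maltsev is undecidable for finite algebras, for locally finite varieties and for pseudovarieties.
\end{abstract}

\maketitle

\section{Introduction}

The equational theories extending the theory of a variety $\V$ form a lattice $L(\V)$, dual to the lattice of subvarieties of $\V$. Birkhoff \cite{Bir46} and Maltsev \cite{Mal} asked for a description of the lattices that arise in this way.

Two kinds of partial answer have been given. The first consists of laws involving the top element, beginning with Lampe's Zipper condition \cite{Lam86}. The second identifies the lattices $L(\V)$ with the congruence lattices of suitable algebras, such as the enriched monoids of Nurakunov \cite{Nur} or the finite dimensional clone algebras of Bucciarelli and Salibra \cite{BuSa}. The first kind leaves open whether all the laws have been found. The second gives no way to recognise a lattice $L(\V)$ from its order.

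We settle both points for locally finite varieties, and in particular for varieties generated by a finite algebra. Call two meet-irreducible elements $m,n$ of a finite lattice \emph{associated} if their covering pairs $m\prec m^*$ and $n\prec n^*$ generate the same lattice congruence. We say that the lattice is \emph{admissible} if
\begin{itemize}
\item[(A1)] no class of associated elements has join $1$;
\item[(A2)] every coatom has finite rank.
\end{itemize}
The rank, defined in Section \ref{sec:adm}, measures how far an element is from being meet-prime. Our main result, Theorem \ref{thm:main}, says that \emph{a finite lattice has a top-preserving embedding into $L(\V)$ for some locally finite variety $\V$ if and only if it is admissible}. Hence a universal sentence about meet, join and top holds in all these lattices $L(\V)$ exactly when it holds in all admissible lattices. An eleven-element example shows that (A2) is a genuine consequence of local finiteness.

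To prove necessity we pass from a clone algebra to a finite monoid and localise at its idempotents. To prove sufficiency we construct a finite monoid in two parts. One is a tower of finite partition representations of successive quotients of the lattice. The other is a semilattice that moves points down the tower. Condition (A1) makes each move possible, and (A2) keeps the semilattice finite.

For isomorphism the answer is different. Write $L\oplus 1$ for $L$ with a new top added. Theorem \ref{thm:exact} says that \emph{a finite lattice $L$ is the congruence lattice of a finite algebra if and only if $L\oplus1$ is isomorphic to $L(\V)$ for a variety $\V$ generated by a finite algebra}. The preprint \cite{OAI} proves the first property undecidable, so the second is undecidable too.

That preprint is used only in Corollary \ref{cor:undec}. We do not solve the problem of Birkhoff and Maltsev for varieties that are not locally finite.

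\subsection{Plan of the work}
Section \ref{sec:pre} fixes notation, states the results we quote and reviews related work. Section \ref{sec:adm} introduces admissible lattices. Section \ref{sec:mon} translates between equational theories and congruences of monoids, and Section \ref{sec:loc} proves that admissibility is necessary. Section \ref{sec:main} contains the construction and the main theorem. Section \ref{sec:exact} treats isomorphism and undecidability. A technical lemma is proved in the Appendix.

\section{Preliminaries}\label{sec:pre}

We refer to \cite{BS} for universal algebra and to \cite{FJN} for finite lattices.

\subsection{Algebras and clone algebras}
The least and greatest congruences of an algebra are $\Delta$ and $\nabla$. The top of $L(\V)$ is the set of all equations, and the join of two theories is the transitive closure of their union.

We write $F_n$ for the free algebra of $\V$ over $v_1,\dots,v_n$. The variety is \emph{locally finite} if every $F_n$ is finite. This holds when $\V$ is generated by a finite algebra. As in the clone algebra of $\V$ \cite{BuSa}, $q_n(s,t_1,\dots,t_n)$ is the result of substituting $t_i$ for $v_i$ in $s$, for all $i\le n$.

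\subsection{Finite lattices}
A \emph{$1$-embedding} is an injective lattice homomorphism that preserves the top. An element $m$ of a finite lattice $L$ is \emph{meet-irreducible} if it has exactly one upper cover, denoted by $m^*$. We write $\con(x,y)$ for the lattice congruence generated by $(x,y)$, and ${\uparrow}a$ for $\{x:x\ge a\}$. The lattice $\Con L$ is distributive, and $\con(x,y)$ is join-irreducible in it whenever $x\prec y$.

\begin{theorem}[Pudl\'ak and T\r{u}ma \cite{PuT}]\label{thm:pt}
Every finite lattice embeds into the lattice of equivalence relations on a finite set.
\end{theorem}

\subsection{Spaces with distances in a lattice}
Let $S$ be a finite lattice. An \emph{$S$-space} is a finite nonempty set $X$ with a symmetric map $d:X^2\to S$ such that $d(x,x)=0$ and $d(x,z)\le d(x,y)\vee d(y,z)$. Distinct points may be at distance $0$.

Each $s\in S$ gives an equivalence relation ${\sim_s}=\{(x,y):d(x,y)\le s\}$. The map $s\mapsto{\sim_s}$ preserves meets and the top. We call the space \emph{full} if this map also preserves joins.

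\begin{lemma}\label{lem:full}
Let $S$ be a finite lattice.
\begin{itemize}
\item[(i)] There is a full $S$-space in which every element of $S$ is a distance.
\item[(ii)] Every $S$-space is a subspace of a full $S$-space.
\end{itemize}
\end{lemma}

The lemma is derived from Theorem \ref{thm:pt} in the Appendix.

\subsection{Lattices of equational theories}
McKenzie \cite{McK} represented $L(\V)$ as the congruence lattice of an algebra having a binary operation with a one-sided zero and a one-sided unit. He also showed that certain finite lattices cannot be $L(\V)$ for a locally finite $\V$. This is the earlier work closest to ours.

Lampe \cite{Lam86} derived the Zipper condition from McKenzie's representation: if $\bigvee_i a_i=1$ and $a_i\wedge c=z$ for all $i$, then $c=z$. Stronger laws were found by Ern\'e, Tardos and Lampe \cite{Erne,Lam91}. Newrly \cite{New} refined the representation, and characterisations by congruence lattices followed in \cite{Nur,BuSa}. In the positive direction, Pigozzi and Tardos \cite{PiT} showed that every algebraic lattice with a completely join-irreducible top is a lattice of equational theories. A survey is in \cite[Appendix III]{AN}.

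We shall quote one result on congruence lattices of finite algebras.

\begin{theorem}[\cite{OAI}]\label{thm:oai}
No algorithm decides whether a given finite lattice is isomorphic to the congruence lattice of a finite algebra. In particular, some finite lattice is not isomorphic to such a congruence lattice.
\end{theorem}

\section{Admissible lattices}\label{sec:adm}

In this section we define admissibility and put condition (A1) in the form needed later. Throughout, $L$ is a finite lattice. The first definition is a two-element variant of the dual of the sequence $D_k$ in the theory of lower bounded lattices \cite[Chapter II]{FJN}.

\begin{definition}
A \emph{proper cover} of $u\in L$ is a pair $(a,b)$ with $a\wedge b\le u$, $a\not\le u$ and $b\not\le u$. Put $W_0=\emptyset$. Let $W_{n+1}$ consist of the elements $u$ such that, for every proper cover $(a,b)$ of $u$, there are $a',b'\in W_n$ with
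$$a\le a',\qquad b\le b',\qquad a'\wedge b'\le u.$$
We say that $u$ has \emph{finite rank} if it belongs to some $W_n$. The least such $n$ is its \emph{rank}.
\end{definition}

The sets $W_n$ increase, and $W_1$ consists of $1$ and the meet-prime elements.

\begin{definition}
Two meet-irreducible elements $m,n$ are \emph{associated} if $\con(m,m^*)=\con(n,n^*)$. A \emph{class} of $L$ is an equivalence class of this relation. The lattice $L$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] the join of each class is different from $1$;
\item[(A2)] every coatom has finite rank.
\end{itemize}
\end{definition}

Admissibility can be tested in polynomial time. Indeed, the sequence $W_n$ is stationary after at most $|L|$ rounds, and each $\con(m,m^*)$ is computed by closing a relation under transitivity, meets and joins.

\begin{example}
A finite distributive lattice is admissible: its classes are singletons and its coatoms are meet-prime. Every finite lattice $L\oplus1$ is admissible: its only coatom is meet-prime and lies above all meet-irreducible elements. A finite simple lattice with two distinct coatoms has a single class and fails (A1).
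\end{example}

\begin{lemma}\label{lem:chain}
Suppose that $L$ satisfies (A1), and let $\Phi\prec\Psi$ in $\Con L$. Then there is a coatom $u$ such that $\Phi$ and $\Psi$ agree on ${\uparrow}a$ for every $a\not\le u$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of meet-irreducible $m$ with $(m,m^*)\in\Psi\setminus\Phi$. If $m,n\in\Gamma$, then $\con(m,m^*)\le\Psi=\Phi\vee\con(n,n^*)$. As $\con(m,m^*)$ is join-prime and not below $\Phi$, it is below $\con(n,n^*)$. By symmetry $m$ and $n$ are associated. By (A1), some coatom $u$ is an upper bound of $\Gamma$.

Suppose that $\Phi$ and $\Psi$ differ on ${\uparrow}a$. Then there are $a\le x\prec y$ with $(x,y)\in\Psi\setminus\Phi$. Choose $m$ maximal with $x\le m$ and $y\not\le m$. Then $m$ is meet-irreducible, $m\wedge y=x$ and $m\vee y=m^*$. Hence $\con(m,m^*)=\con(x,y)$, so $m\in\Gamma$ and $a\le m\le u$.
\end{proof}

\section{Equational theories and monoids}\label{sec:mon}

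A \emph{left zero} of a monoid is an element $z$ with $zx=z$ for all $x$. The two lemmas of this section let us replace varieties by monoids with a left zero. The first is folklore, and the second is a finite version of the representations in \cite{McK,New}.

\begin{lemma}\label{lem:unary}
Let $N$ be a monoid with a left zero $z$. Regard $N$ as a unary algebra under left multiplications, and let $\V$ be the variety it generates. Then $L(\V)$ is isomorphic to the lattice $\Con N$ of monoid congruences.
\end{lemma}

\begin{proof}
The variety satisfies $1(x)=x$, $m(n(x))=(mn)(x)$ and $z(x)=z(y)$. So every term is equivalent to some $m(x)$. An equation $m(x)=n(y)$ in two distinct variables is equivalent to the pair $m(x)=(mz)(x)$, $n(x)=(mz)(x)$.

A theory is therefore determined by the pairs $(m,n)$ for which it contains $m(x)=n(x)$, and these form a monoid congruence. Conversely, for $\theta\in\Con N$ the unary algebra $N/\theta$ satisfies $m(x)=n(x)$ exactly when $m\,\theta\,n$.
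\end{proof}

For a variety $\V$ and $n\ge1$, let $N_n=(F_{n+1})^n$ with the product
$$(s\cdot t)_i=q_n(s_i,t_1,\dots,t_n).$$
This is a monoid with identity $(v_1,\dots,v_n)$ and left zero $(v_{n+1},\dots,v_{n+1})$. It is finite if $\V$ is locally finite. For $T\in L(\V)$, let $T^{(n)}$ relate $s$ and $t$ when $s_i=t_i$ belongs to $T$ for all $i$.

\begin{lemma}\label{lem:monoid}
The map $T\mapsto T^{(n)}$ is a top-preserving lattice homomorphism from $L(\V)$ to $\Con N_n$. It is injective on any given finite set of theories when $n$ is large enough.
\end{lemma}

\begin{proof}
The relation $T^{(n)}$ is a congruence because $T$ is closed under substitution and replacement. Meets and the top are clearly preserved.

Suppose that two elements of $F_{n+1}$ are joined by a chain of equations from $T\cup T'$. Substituting $v_1$ for every variable other than $v_1,\dots,v_{n+1}$ gives such a chain inside $F_{n+1}$. Changing one coordinate at a time, we obtain $(T\vee T')^{(n)}=T^{(n)}\vee T'^{(n)}$.

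Finally, two distinct theories differ on an equation, and this has finitely many variables.
\end{proof}

\section{Localisation at idempotents}\label{sec:loc}

In this section we prove that admissibility is necessary. We restrict congruences to minimal retracts, following the method of P\'alfy and Pudl\'ak \cite{PP} and of tame congruence theory \cite{HM}.

Let $N$ be a finite monoid with a left zero $z$, and let $L$ be a sublattice of $\Con N$ containing $\Delta$ and $\nabla$. For an idempotent $e$, the set $eNe$ is a monoid with identity $e$. An element of $eNe$ is a unit exactly when its idempotent power is $e$. If $f\in eNe$ is an idempotent other than $e$, then $fNf\subsetneq eNe$.

Restriction to $eNe$ is a lattice homomorphism on $L$. For joins, apply $x\mapsto exe$ to a chain. We denote its kernel by $\Theta_e\in\Con L$.

\begin{lemma}\label{lem:ue}
There is a greatest $u_e\in L$ that relates $e$ to no other idempotent of $eNe$.
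\end{lemma}

\begin{proof}
Taking idempotent powers, we see that $a\in L$ has this property exactly when the $a$-class of $e$ in $eNe$ consists of units. Multiplying by inverses, this holds exactly when $a$ relates no unit of $eNe$ to a nonunit of $eNe$. The last property holds for $\Delta$ and is preserved by joins.
\end{proof}

\begin{lemma}\label{lem:rank}
Every $u_e$ has finite rank in $L$.
\end{lemma}

\begin{proof}
We use induction on $|eNe|$. Let $(a,b)$ be a proper cover of $u_e$. Among the idempotents of $eNe$ that are $a$-related to $e$, choose $f$ with $|fNf|$ least. Since $a\not\le u_e$, we have $f\ne e$. By minimality, $a$ relates $f$ to no other idempotent of $fNf$. Hence $a\le u_f$. In the same way we obtain an idempotent $g\ne e$ of $eNe$ with $g\,b\,e$ and $b\le u_g$.

By induction $u_f$ and $u_g$ have finite rank. It remains to prove that $u_f\wedge u_g\le u_e$.

Let $h\in eNe$ be an idempotent related to $e$ by $u_f\wedge u_g$. Then $fhf$ is $u_f$-related to $f$, so $(fhf)^k=f$ for some $k\ge1$. Modulo $a$ we may replace $f$ by $e$, and this equation becomes $h=e$. Thus $h\,a\,e$. Similarly $h\,b\,e$. Since $a\wedge b\le u_e$, it follows that $h=e$.
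\end{proof}

\begin{proposition}\label{prop:nec}
Let $N$ be a finite monoid with a left zero. Every sublattice of $\Con N$ containing $\nabla$ is admissible.
\end{proposition}

\begin{proof}
After factoring $N$ by the least element of the sublattice $L$, we may assume $\Delta\in L$. Let $\Gamma$ be a class of $L$. A congruence $\Theta_e$ contains either all the pairs $(m,m^*)$ with $m\in\Gamma$ or none of them. It contains none when $e$ is the identity of $N$. Among the idempotents $e$ for which it contains none, choose one with $|eNe|$ least.

The monoid $eNe$ is nontrivial, so its left zero $ez$ is an idempotent different from $e$. Hence $u_e\ne\nabla$.

We show that $m\le u_e$ for all $m\in\Gamma$. Otherwise some $m\in\Gamma$ relates $e$ to an idempotent $f\ne e$ of $eNe$. Choose $x,y\in eNe$ with $(x,y)\in m^*\setminus m$. Since $fxf\,m\,x$ and $fyf\,m\,y$, we have $(fxf,fyf)\in m^*\setminus m$. Thus $(m,m^*)\notin\Theta_f$, contrary to the choice of $e$.

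This proves (A1). If $\Gamma$ is the class of a coatom $c$, then $c\le u_e\ne\nabla$, so $c=u_e$. Lemma \ref{lem:rank} now gives (A2).
\end{proof}

\section{The Embedding Theorem}\label{sec:main}

In this section we embed an admissible lattice into the congruence lattice of a finite monoid. The construction has three steps.
\begin{itemize}
\item From (A1) we obtain a tower of full spaces over successive quotients of the lattice.
\item From (A2) we obtain a finite semilattice of \emph{states}. Each state determines a level of the tower.
\item The states act on the points of the tower, and together they form the monoid.
\end{itemize}

Fix a nontrivial admissible lattice $L$ and a maximal chain
$$\Delta=\Theta_0\prec\Theta_1\prec\dots\prec\Theta_r=\nabla$$
in $\Con L$. For $1\le i\le r$, let $u_i$ be a coatom given by Lemma \ref{lem:chain} for $\Theta_{i-1}\prec\Theta_i$.

\subsection{The tower}
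By Lemma \ref{lem:full}(i), choose a full $L$-space $(X_0,d_0)$ in which every element of $L$ is a distance. Suppose that the $L/\Theta_{i-1}$-space $(X_{i-1},d_{i-1})$ is defined. Composing $d_{i-1}$ with the quotient map makes $X_{i-1}$ an $L/\Theta_i$-space. By Lemma \ref{lem:full}(ii), extend it to a full $L/\Theta_i$-space $(X_i,d_i)$.

We obtain finite sets $X_0\subseteq\dots\subseteq X_r$. For $a\in L$ and $x,y\in X_i$, write $x\sim^i_a y$ if $d_i(x,y)\le a/\Theta_i$.

\begin{lemma}\label{lem:tower}
\begin{itemize}
\item[(i)] The map $a\mapsto{\sim^i_a}$ is a top-preserving lattice homomorphism. It is injective for $i=0$. For $i=r$ all its values are total.
\item[(ii)] If $x\sim^{i-1}_a y$, then $x\sim^i_a y$.
\item[(iii)] If $a\not\le u_i$, $x,y\in X_{i-1}$ and $x\sim^i_a y$, then $x\sim^{i-1}_a y$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) hold by construction. For (iii), write $d_{i-1}(x,y)=b/\Theta_{i-1}$. The hypothesis gives $(a\vee b)\,\Theta_i\,a$. Both elements lie in ${\uparrow}a$, so $(a\vee b)\,\Theta_{i-1}\,a$ by the choice of $u_i$.
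\end{proof}

\subsection{The semilattice of states}
The next construction is in the spirit of the representations of bounded lattices by finite semilattices \cite{FN,Rep,Ada}.

We define a rooted tree $\mathcal T$ whose nodes $t$ have weights $w(t)\in L$ of finite rank. Begin with a path $t_1,\dots,t_r$, the \emph{spine}. Its root is $t_1$, the node $t_{i+1}$ is a child of $t_i$, and $w(t_i)=u_i$. These weights have finite rank by (A2).

Then, for every node $t$ and every proper cover $(a,b)$ of $w(t)$, add two new children of $t$, called \emph{twins}. Give them weights $a'\ge a$ and $b'\ge b$, of smaller rank than $w(t)$, with $a'\wedge b'\le w(t)$. Repeat this at the new nodes.

The tree is finite because ranks decrease. No weight is $1$: if $a'=1$, for instance, then $b\le b'\le w(t)$, which is excluded.

\begin{definition}
A \emph{state} is a subset $k\subseteq\mathcal T$ satisfying the following conditions:
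\begin{itemize}
\item[(K1)] if $t\in k$, then every child of $t$ is in $k$;
\item[(K2)] if both members of a pair of twins are in $k$, then their parent is in $k$.
\end{itemize}
\end{definition}

The set $K$ of states is a monoid under intersection, with identity $\mathcal T$ and zero $\emptyset$. For $a\in L$, put $\mathcal T_a=\{t:w(t)\ge a\}$ and
$$k\equiv_a k'\iff k\cap\mathcal T_a=k'\cap\mathcal T_a.$$
This is a congruence of $K$. It increases with $a$, and $\equiv_1$ is total. Each of its classes is closed under intersection and so has a least member.

\begin{lemma}\label{lem:states}
Let $a,b\in L$.
\begin{itemize}
\item[(i)] The relation $\equiv_{a\wedge b}$ is the intersection of $\equiv_a$ and $\equiv_b$.
\item[(ii)] Every state $k$ is joined to the least member $k_0$ of its $\equiv_{a\vee b}$-class by a decreasing chain of states, each step lying in $\equiv_a$ or in $\equiv_b$.
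\end{itemize}
In particular, $a\mapsto{\equiv_a}$ is a lattice homomorphism.
\end{lemma}

\begin{proof}
(i) Suppose that $k$ and $k'$ agree on $\mathcal T_a\cup\mathcal T_b$, and let $t\in\mathcal T_{a\wedge b}$ lie outside this union. Then $(a,b)$ is a proper cover of $w(t)$. The corresponding twins lie in $\mathcal T_a\cup\mathcal T_b$, and a state contains $t$ exactly when it contains both of them. So $k$ and $k'$ agree at $t$.

(ii) Assume $k\ne k_0$, and choose $t\in k\setminus k_0$ as close to the root as possible. The parent of $t$, if there is one, is not in $k$. Otherwise it would be in $k_0$, and then $t\in k_0$ by (K1).

Since $k\equiv_{a\vee b}k_0$, we have $t\notin\mathcal T_{a\vee b}$. By symmetry, assume $t\notin\mathcal T_a$. Let $Y$ consist of $t$ and of its descendants $s$ for which the whole path from $t$ to $s$ avoids $\mathcal T_a$. We check that $k'=k\setminus Y$ is a state.

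The parent of a node of $Y$ is either in $Y$ or outside $k$. This gives (K1). Next let $s\in Y$ and consider a pair of twins below $s$. The meet of their weights is at most $w(s)$, and $a\not\le w(s)$. So one of the twins is outside $\mathcal T_a$ and hence in $Y$. Together with (K2) for $k$, this gives (K2) for $k'$.

Thus $k'\subsetneq k$ and $k'\equiv_a k$. Induction on $|k|$ finishes the proof.
\end{proof}

\subsection{The monoid}
The \emph{level} $\ell(k)$ of a state is the number of spine nodes outside $k$. By (K1), the spine nodes in $k$ are the $t_i$ with $i>\ell(k)$. In particular, $\ell(k\cap k')=\max(\ell(k),\ell(k'))$. Put
$$D=\{(k,x):k\in K,\ x\in X_{\ell(k)}\}.$$
For $a\in L$, define
$$(k,x)\equiv_a(k',x')\iff k\equiv_a k'\ \text{ and }\ x\sim_a^{\ell(k\cap k')}x'.$$

\begin{lemma}\label{lem:data}
The map $a\mapsto{\equiv_a}$ is a $1$-embedding of $L$ into the lattice of equivalence relations on $D$.
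\end{lemma}

\begin{proof}
Suppose that $k\equiv_a k''$ and $i=\ell(k)\le j=\ell(k'')$. The two states differ at $t_{i+1},\dots,t_j$, so $a$ is below none of $u_{i+1},\dots,u_j$. By Lemma \ref{lem:tower}, the relations $\sim^i_a$ and $\sim^j_a$ agree on $X_i$.

Hence, when three states are $\equiv_a$-related, the second condition in the definition can be tested for each pair at the level of their common intersection. This proves transitivity. Reflexivity and symmetry are clear.

Meets and the top are preserved by Lemmas \ref{lem:tower}(i) and \ref{lem:states}(i). The points $(\mathcal T,x)$ with $x\in X_0$ show that the map is injective.

For joins, let $(k,x)\equiv_{a\vee b}(k',x')$. Let $k_0$ be the least member of the common $\equiv_{a\vee b}$-class of $k$ and $k'$. By Lemma \ref{lem:states}(ii), steps in $\equiv_a$ and $\equiv_b$ lead from $(k,x)$ to $(k_0,x)$ and from $(k',x')$ to $(k_0,x')$. By Lemma \ref{lem:tower}(ii), $x\sim^{\ell(k_0)}_{a\vee b}x'$. Lemma \ref{lem:tower}(i) supplies the remaining steps, from $(k_0,x)$ to $(k_0,x')$.
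\end{proof}

\begin{proposition}\label{prop:suf}
Every admissible lattice has a $1$-embedding into the congruence lattice of a finite monoid with a left zero.
\end{proposition}

\begin{proof}
The trivial lattice is represented by the trivial monoid. Otherwise let $N$ be the disjoint union of $K$ and $D$, with
$$k\cdot k'=k\cap k',\qquad k\cdot(k',x)=(k\cap k',x),\qquad p\cdot n=p\quad(p\in D,\ n\in N).$$
This is a finite monoid, and every element of $D$ is a left zero.

Fix a point $o=(\emptyset,x_0)$ of $D$. Let $\varepsilon_a$ be the equivalence relation generated by $\equiv_a$ on $K$, by $\equiv_a$ on $D$, and by the pair $(\emptyset,o)$. It restricts to $\equiv_a$ on each part. It relates $k\in K$ to $p\in D$ exactly when $k\equiv_a\emptyset$ and $p\equiv_a o$. By Lemmas \ref{lem:states} and \ref{lem:data}, the map $a\mapsto\varepsilon_a$ is therefore a $1$-embedding into the lattice of equivalence relations on $N$.

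It remains to check that multiplication sends each generating pair into $\varepsilon_a$. Left multiplication by an element of $D$ is constant. The other cases are as follows.
\begin{itemize}
\item If $k\equiv_a k'$, then $k\cap k''\equiv_a k'\cap k''$ and $(k\cap k'',x)\equiv_a(k'\cap k'',x)$.
\item A related pair in $D$ is fixed by right multiplication. It remains related under left multiplication by a state, by Lemma \ref{lem:tower}(ii).
\item The pair $(\emptyset,o)$ is fixed by multiplication by a state on either side. Right multiplication by $(k,x)$ sends it to $((\emptyset,x),o)$, which is related because $\sim^r_a$ is total.\qedhere
\end{itemize}
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For a finite lattice $L$ the following conditions are equivalent:
\begin{enumerate}
\item $L$ has a $1$-embedding into $L(\V)$ for a locally finite variety $\V$;
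\item $L$ has a $1$-embedding into $\Con N$ for a finite monoid $N$ with a left zero;
\item $L$ has a $1$-embedding into $L(\V)$ for a variety $\V$ generated by a finite unary algebra;
\item $L$ is admissible.
\end{enumerate}
These conditions are decidable in polynomial time.
\end{theorem}

\begin{proof}
Lemma \ref{lem:monoid} gives (1)$\Rightarrow$(2), and Lemma \ref{lem:unary} gives (2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(1) is immediate. Propositions \ref{prop:nec} and \ref{prop:suf} give (2)$\Leftrightarrow$(4). The test for admissibility was described in Section \ref{sec:adm}.
\end{proof}

\begin{corollary}\label{cor:laws}
A universal sentence in the language $(\wedge,\vee,1)$ holds in $L(\V)$ for all locally finite varieties $\V$ if and only if it holds in all admissible lattices.
\end{corollary}

\begin{proof}
A failure in an admissible lattice transfers along the embedding of Theorem \ref{thm:main}. Conversely, a failure in $L(\V)$ involves finitely many theories, namely the values of the subterms of the sentence. For large $n$ the homomorphism of Lemma \ref{lem:monoid} is injective on these theories, so the sentence fails in its image. That image is admissible by Proposition \ref{prop:nec}.
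\end{proof}

The next example shows that these laws go beyond the ones valid for all varieties.

\begin{example}\label{exa:eleven}
Let $Q$ be the additive monoid of pairs of nonnegative integers. Let $N$ be $Q$ with a new identity $1$ and a zero adjoined. Define congruences $\alpha_1,\alpha_2,\alpha_3$ of $N$ by identifying points of $Q$ that have, respectively, the same first coordinate, the same second coordinate, or the same difference of coordinates. Let $\pi$ be the congruence whose classes are $\{1,(0,0)\}$ and its complement. Put $\beta_i=\alpha_i\wedge\pi$.

Let $\mu$ and $\nu$ be the congruences whose only nontrivial classes are $Q\setminus\{(0,0)\}$ and $Q$, respectively. For $i\ne j$ we have
$$\alpha_i\wedge\alpha_j=\Delta,\quad \beta_i\vee\beta_j=\mu=\pi\wedge\nu,\quad \alpha_i\vee\beta_j=\nu,\quad \alpha_i\vee\pi=\nabla.$$
Thus $\Delta,\beta_i,\alpha_i,\mu,\nu,\pi,\nabla$ form a sublattice $E$ with eleven elements. By Lemma \ref{lem:unary}, $E$ has a $1$-embedding into a lattice of equational theories.

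Now let $u\in Z=\{\alpha_1,\alpha_2,\alpha_3,\pi\}$, and choose distinct $\alpha_i,\alpha_j$ different from $u$. They form a proper cover of $u$. Any element strictly above one of them is above $\nu$, so enlarging either one gives a meet that is not below $u$. Hence no element of $Z$ can have least finite rank among the elements of $Z$, and so none has finite rank. The coatom $\pi$ violates (A2). Therefore $E$ has no $1$-embedding into $L(\V)$ when $\V$ is locally finite.
\end{example}

\section{The problem of Birkhoff and Maltsev for finite algebras}\label{sec:exact}

In this section we pass from embeddings to isomorphisms. We represent $\Con\mathbf A\oplus1$ as a lattice of equational theories by a construction that preserves finiteness. Without the finiteness statement, Proposition \ref{prop:sharp} below is the theorem of Pigozzi and Tardos \cite{PiT}, which we know from secondary accounts.

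\begin{definition}
Let $\mathbf A$ be an algebra and let $M$ be its monoid of unary polynomial functions, regarded as disjoint from $A$. The algebra $\mathbf A^\sharp$ has universe $A\cup M\cup\{0\}$, where $0$ is a new element, and the following operations:
\begin{itemize}
\item every element, as a constant;
\item for $\alpha\in M$, a unary operation $\hat\alpha$ sending $a\in A$ to $\alpha(a)$, $g\in M$ to $\alpha\circ g$, and $0$ to $0$;
\item for $g\in M$, a unary operation $\tau_g$ fixing $g$ and sending every other element to $0$;
\item a binary operation $\tr$, with $x\tr y=y$ for $x\ne0$ and $0\tr y=0$.
\end{itemize}
We denote by $\V_{\mathbf A}$ the variety defined by the identities of $\mathbf A^\sharp$ in at most three variables.
\end{definition}

We associate $\tr$ to the right. Let $\kappa$ be the equivalence relation on $A^\sharp$ that collapses $A$ and nothing else.

\begin{lemma}\label{lem:con}
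$\Con\mathbf A^\sharp\cong\Con\mathbf A\oplus1$. Moreover, an equation $p=p'$ between constants with $(p,p')\notin\kappa$ implies $y=0$ in $\V_{\mathbf A}$.
\end{lemma}

\begin{proof}
Up to symmetry, either $p\in M$, or $p\in A$ and $p'=0$. In the first case, applying $\tau_p$ gives $p=0$. So in both cases we obtain $y=p\tr y=0\tr y=0$.

It follows that every proper congruence is contained in $\kappa$. An equivalence relation contained in $\kappa$ is a congruence exactly when its restriction to $A$ is preserved by $M$.
\end{proof}

A \emph{guard} is a term $v_k$ or $\tau_g(\hat\alpha(v_k))$.

\begin{lemma}\label{lem:nf}
In $\V_{\mathbf A}$ every term equals one of the form $e_1\tr\dots\tr e_m\tr w$, with $m\ge0$. Here the $e_j$ are guards, in any desired order, and $w$ is either a constant or a term $\hat\alpha(v_i)$ with $v_i$ among the guards.
\end{lemma}

\begin{proof}
Use induction on terms and the following identities, where $f$ is any basic unary operation and $c$ is any nonzero constant:
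\begin{gather*}
(x\tr y)\tr z=x\tr y\tr z=y\tr x\tr z,\qquad f(x\tr y)=x\tr f(y),\\
\hat\alpha(x)\tr y=x\tr y,\qquad \tau_g(x)=\tau_g(x)\tr g,\qquad x=x\tr\widehat{\mathrm{id}}(x),\\
\hat\alpha(\hat\beta(x))=\widehat{\alpha\circ\beta}(x),\qquad c\tr y=y,\qquad 0\tr y=0.
\end{gather*}
Terms without variables are evaluated to constants.
\end{proof}

\begin{lemma}\label{lem:ground}
Modulo $\V_{\mathbf A}$, every equation follows from the instances obtained by replacing its variables by constants.
\end{lemma}

\begin{proof}
Let $s=t$ be an equation in $v_1,\dots,v_n$. If some instance gives a pair outside $\kappa$, Lemma \ref{lem:con} applies. So assume that all instances give pairs in $\kappa$. In particular, $s$ and $t$ take the value $0$ at the same tuples.

Put both terms in the form of Lemma \ref{lem:nf}. For a term in this form, let $S_k$ be the set of elements at which no guard in $v_k$ is $0$. Either $S_k\supseteq A\cup M$ or $S_k\subseteq M$. If $w\ne0$, the term is nonzero exactly on $S=S_1\times\dots\times S_n$.

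If $w=0$ or some $S_k$ is empty, identities in at most two variables reduce the term to $0$. So we may assume that both terms are nonzero somewhere. They then have the same sets $S_k$, and every $S_k$ meets $M$.

Two strings of guards in $v_k$ that define the same $S_k$ are interchangeable, by an identity in two variables. We may therefore write
$$s=e_1\tr\dots\tr e_m\tr w,\qquad t=e_1\tr\dots\tr e_m\tr w'.$$
If $w$ and $w'$ agree on $S$, keep only the guards in the variables of $w$ and $w'$. This gives an identity of $\mathbf A^\sharp$ in at most two variables, so $\V_{\mathbf A}$ satisfies $s=t$.

Otherwise $w$ and $w'$ take distinct values, both in $A$, at some point of $S$. There are two cases.

Suppose that one of them, say $w$, is a constant. Then $w'$ takes only values in $A$ on $S$. Since every $S_k$ meets $M$ and every $\hat\beta$ maps $M$ into $M$, the term $w'$ is also a constant. Now $s=t$ follows from its instance $w=w'$.

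Suppose instead that $w=\hat\alpha(v_i)$ and $w'=\hat\beta(v_j)$. Then $S_i$ and $S_j$ meet $A$, so they contain $A\cup M$. If $i\ne j$, taking $v_i\in A$ and $v_j\in M$ gives a pair outside $\kappa$. Hence $i=j$, and taking $v_i=\mathrm{id}$ gives $\alpha=\beta$. This contradicts the fact that $w$ and $w'$ differ.
\end{proof}

\begin{proposition}\label{prop:sharp}
The variety $\V_{\mathbf A}$ is generated by $\mathbf A^\sharp$, and $L(\V_{\mathbf A})\cong\Con\mathbf A\oplus1$. If $\mathbf A$ is finite, then $\mathbf A^\sharp$ is a finite algebra of finite type and $\V_{\mathbf A}$ is finitely based.
\end{proposition}

\begin{proof}
The equations between constants in a theory form a congruence of $\mathbf A^\sharp$. By Lemma \ref{lem:ground}, they generate the theory modulo $\V_{\mathbf A}$. Every congruence $\theta$ arises in this way, from the theory of $\mathbf A^\sharp/\theta$. Thus $L(\V_{\mathbf A})\cong\Con\mathbf A^\sharp$, and the least theory is that of $\mathbf A^\sharp$. Now apply Lemma \ref{lem:con}.

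Finally, by a theorem of Birkhoff \cite{Bir35}, the identities in a bounded number of variables of a finite algebra of finite type are finitely based.
\end{proof}

For the converse we need a known closure property. We include its proof; compare \cite{MS}.

\begin{lemma}\label{lem:ideal}
If $\mathbf B$ is finite and $\gamma\in\Con\mathbf B$, then the interval $[\Delta,\gamma]$ is isomorphic to the congruence lattice of a finite algebra.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_m$ be the classes of $\gamma$, and put $C=B_1\times\dots\times B_m$. For each $l$, give $C$ the binary operation that replaces the $l$-th coordinate of its first argument by that of its second. The congruences for these operations are the products $\rho_1\times\dots\times\rho_m$ of equivalence relations.

For each unary polynomial $f$ of $\mathbf B$ and each $i,l$ with $f(B_i)\subseteq B_l$, add the unary operation that replaces the $l$-th coordinate of $x$ by $f(x_i)$. A product of equivalence relations is preserved by all these operations exactly when $\rho_1\cup\dots\cup\rho_m$ is a congruence of $\mathbf B$.
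\end{proof}

A \emph{pseudovariety} is a class of similar finite algebras closed under subalgebras, homomorphic images and finite products.

\begin{theorem}\label{thm:exact}
For a finite lattice $L$ the following conditions are equivalent:
\begin{enumerate}
\item $L$ is isomorphic to the congruence lattice of a finite algebra;
\item $L\oplus1\cong L(\V)$ for a finitely based variety $\V$ generated by a finite algebra of finite type;
\item $L\oplus1$ is dually isomorphic to the lattice of subpseudovarieties of a pseudovariety;
\item $L\oplus1\cong L(\V)$ for a locally finite variety $\V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Proposition \ref{prop:sharp}.

For (2)$\Rightarrow$(3) and (3)$\Rightarrow$(4), recall two facts. The pseudovariety generated by a finite algebra consists of the finite members of the variety it generates. A locally finite variety is determined by its finite members.

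Every pseudovariety is a directed union of pseudovarieties generated by one algebra. Under either (2) or (3) there are only finitely many of these, so every pseudovariety under consideration is generated by one algebra. Taking finite members is then an isomorphism between the lattice of subvarieties and the lattice of subpseudovarieties.

(4)$\Rightarrow$(1). Expand $F_n$ by all its endomorphisms. The congruences of this finite algebra are the fully invariant congruences of $F_n$, that is, the restrictions of the theories in $L(\V)$. Since $L(\V)$ is finite, restriction is an order isomorphism for large $n$. Now apply Lemma \ref{lem:ideal} to the unique coatom.
\end{proof}

\begin{corollary}\label{cor:undec}
Each of the following properties of a finite lattice is undecidable:
\begin{itemize}
\item[(i)] being isomorphic to the lattice of subvarieties of a variety generated by a finite algebra, with or without the requirement of a finite basis;
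\item[(ii)] being isomorphic to the lattice of subvarieties of a locally finite variety;
\item[(iii)] being isomorphic to the lattice of subpseudovarieties of a pseudovariety.
\end{itemize}
Moreover, some admissible lattice is a lattice of equational theories but is not isomorphic to $L(\V)$ for any locally finite $\V$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:exact}, sending $L$ to the dual of $L\oplus1$ reduces the problem of Theorem \ref{thm:oai} to each of (i)--(iii).

For the last claim, let $L$ be a finite lattice that is not the congruence lattice of a finite algebra. Every algebraic lattice is the congruence lattice of some algebra \cite{GS}. By Proposition \ref{prop:sharp}, the admissible lattice $L\oplus1$ is thus a lattice of equational theories. By Theorem \ref{thm:exact}, it is not that of a locally finite variety.
\end{proof}

\section*{Conclusions}

For finite lattices and locally finite varieties, the question of Birkhoff and Maltsev has two different answers.
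\begin{itemize}
\item Up to top-preserving embedding, Theorem \ref{thm:main} gives an intrinsic criterion that can be checked in polynomial time. By Corollary \ref{cor:laws}, it accounts for every universal law.
\item Up to isomorphism, Theorem \ref{thm:exact} shows that the problem contains the recognition of congruence lattices of finite algebras. By \cite{OAI}, no algorithmic criterion is possible.
\end{itemize}

Two questions are left open here. The first is whether every admissible lattice is itself a lattice of equational theories, possibly of a variety that is not locally finite. The second is whether the universal theory described in Corollary \ref{cor:laws} is decidable. Example \ref{exa:eleven} also shows that an embedding theorem for arbitrary varieties would have to weaken (A2).

\section*{Appendix}

We prove Lemma \ref{lem:full}. The gluing in part (ii) adapts J\'onsson's extension method \cite{Jon}. It attaches finite full spaces in place of single edges, so that the process stops after one round.

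\begin{proof}[Proof of Lemma \ref{lem:full}]
(i) By Theorem \ref{thm:pt}, let $s\mapsto\varepsilon_s$ embed $S$ into the equivalence relations on a finite nonempty set. For $(y,y')\in\varepsilon_1$, let $d(y,y')$ be the least $s$ with $(y,y')\in\varepsilon_s$. Each class of $\varepsilon_1$ is then a full $S$-space.

A finite product of full spaces, with the join of the coordinate distances, is full. Let $Y$ be the product having one factor for each pair $(y,y')\in\varepsilon_1$, namely the class of $y$.

Fix $a\in S$. Consider the point with coordinate $y$ at each $(y,y')$. Change this coordinate to $y'$ exactly when $(y,y')\in\varepsilon_a$. The distance $b$ between the two points satisfies $b\le a$ and $\varepsilon_a\subseteq\varepsilon_b$. Hence $b=a$.

(ii) We first describe one extension step. Let $Z_0$ be an $S$-space with points $w_0,w_1$ at distance $a\ne0$. Take three copies $Z_1,Z_2,Z_3$ of the space $Y$ from (i), each with two chosen points at distance $a$. Glue the four pieces in a ring along the chosen points. With indices modulo $4$, the piece $Z_k$ contains $w_k$ and $w_{k+1}$ at distance $a$, consecutive pieces share only their gluing point, and opposite pieces are disjoint.

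Let $\approx_s$ be the equivalence relation generated by the relations $\sim_s$ of the pieces. Take $y\in Z_k$ and $y'\in Z_l$.

If $a\not\le s$, the two gluing points of each piece are inequivalent. Then $y\approx_s y'$ exactly when the points are related within one piece, or their pieces are consecutive and both points are related to the common gluing point.

If $a\le s$, all four gluing points are equivalent. Then $y\approx_s y'$ exactly when the points are related within one piece, or each is related to a gluing point of its piece.

In both cases $y\approx_s y'$ holds exactly when $d'(y,y')\le s$, where
$$d'(y,y')=\begin{cases}
d(y,y')&\text{if }k=l,\\
d(y,w)\vee d(w,y')&\text{if the pieces are consecutive and share }w,\\
a\vee d(y,w_k)\vee d(y',w_l)&\text{if the pieces are opposite.}
\end{cases}$$
Since the relations $\approx_s$ are equivalences, $d'$ is well defined and is a distance. It extends the distance of each piece.

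Now let $X$ be any $S$-space. Perform this step successively for every pair of points of the original set $X$ at nonzero distance. The result is a finite space containing $X$. Its relation $\sim_s$ is generated by related pairs in $X$ and related pairs in the attached copies of $Y$.

Every pair of $X$ at distance $a\ne0$ is joined by three pairs at distance $a$, each inside a copy of $Y$. So $\sim_{s\vee t}$ is generated by pairs at distance $0$ and by $\sim_{s\vee t}$-related pairs inside the copies. The copies are full, so all these pairs belong to ${\sim_s}\vee{\sim_t}$. Hence the resulting space is full.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} K. V. Adaricheva, Two embedding theorems for lower bounded lattices, \emph{Algebra Universalis} 36 (1996), 425--430.

\bibitem{AN} K. Adaricheva and J. B. Nation, Lattices of quasi-equational theories as congruence lattices of semilattices with operators, Part I, arXiv:1106.2203.

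\bibitem{Bir35} G. Birkhoff, On the structure of abstract algebras, \emph{Proc. Cambridge Philos. Soc.} 31 (1935), 433--454.

\bibitem{Bir46} G. Birkhoff, Universal algebra, in \emph{Proc. First Canadian Math. Congress}, University of Toronto Press, 1946, 310--326.

\bibitem{BuSa} A. Bucciarelli and A. Salibra, An algebraic theory of clones with an application to a question of Birkhoff and Maltsev, arXiv preprint, October 2020.

\bibitem{BS} S. Burris and H. P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{Erne} M. Ern\'e, Weak distributive laws and their role in lattices of congruences and equational theories, \emph{Algebra Universalis} 25 (1988), 290--321.

\bibitem{FJN} R. Freese, J. Je\v{z}ek and J. B. Nation, \emph{Free Lattices}, American Mathematical Society, 1995.

\bibitem{FN} R. Freese and J. B. Nation, Congruence lattices of semilattices, \emph{Pacific J. Math.} 49 (1973), 51--58.

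\bibitem{GS} G. Gr\"atzer and E. T. Schmidt, Characterizations of congruence lattices of abstract algebras, \emph{Acta Sci. Math. (Szeged)} 24 (1963), 34--59.

\bibitem{HM} D. Hobby and R. McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math. 76, American Mathematical Society, 1988.

\bibitem{Jon} B. J\'onsson, On the representation of lattices, \emph{Math. Scand.} 1 (1953), 193--206.

\bibitem{Lam86} W. A. Lampe, A property of the lattice of equational theories, \emph{Algebra Universalis} 23 (1986), 61--69.

\bibitem{Lam91} W. A. Lampe, Further properties of lattices of equational theories, \emph{Algebra Universalis} 28 (1991), 459--486.

\bibitem{Mal} A. I. Maltsev, Some borderline problems of algebra and logic, in \emph{Proc. Internat. Congress Math. (Moscow, 1966)}, Mir, 1968, 217--231.

\bibitem{MS} P. Mayr and \'A. Szendrei, Algebras from congruences, arXiv:1910.00689.

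\bibitem{McK} R. McKenzie, Finite forbidden lattices, in \emph{Universal Algebra and Lattice Theory}, Lecture Notes in Math. 1004, Springer, 1983, 176--205.

\bibitem{New} N. Newrly, Lattices of equational theories are congruence lattices of monoids with one additional unary operation, \emph{Algebra Universalis} 30 (1993), 217--220.

\bibitem{Nur} A. M. Nurakunov, Equational theories as congruences of enriched monoids, \emph{Algebra Universalis} 58 (2008), 357--372.

\bibitem{OAI} OpenAI, Finite congruence lattices: characterization and undecidability, preprint, September 2026, github.com/openai/math.

\bibitem{PP} P. P. P\'alfy and P. Pudl\'ak, Congruence lattices of finite algebras and intervals in subgroup lattices of finite groups, \emph{Algebra Universalis} 11 (1980), 22--27.

\bibitem{PiT} D. Pigozzi and G. Tardos, The representation of certain abstract lattices as lattices of subvarieties, manuscript, 1999.

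\bibitem{PuT} P. Pudl\'ak and J. T\r{u}ma, Every finite lattice can be embedded in a finite partition lattice, \emph{Algebra Universalis} 10 (1980), 74--95.

\bibitem{Rep} V. B. Repnitskii, On finite lattices which are embeddable in subsemigroup lattices, \emph{Semigroup Forum} 46 (1993), 388--397.

\end{thebibliography}

\end{document}
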